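\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\ml}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Sharp phase-locking threshold with inertia]{The sharp phase-locking threshold for a hydrodynamic Kuramoto model with arbitrary inertia}
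\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the pressureless Euler system for Kuramoto oscillators with inertia proposed by Choi and Lee, whose synchronization estimates were confined to identical natural frequencies. Let $m$ be the inertia, $K$ the coupling strength and $W$ the spread of the natural frequencies, and suppose that the normalized initial energy lies at least $R^2$ below that of an incoherent state at rest. We prove that the Lagrangian solution converges to a phase-locked state whenever
\[
W\le \e K\min\{R^{3/2},\,R^{4/3}(Km)^{-1/6},\,R^{1/2}(Km)^{-1/2}\},
\]
where $\e>0$ is universal. We also prove that this condition is optimal, up to the value of $\e$, for all $m$, $K$ and $R\in(0,1)$. The theorem covers the particle and kinetic models too. It removes the smallness of the inertia from the known results for generic phases, and it improves the known dependence on the order parameter even when $m=0$. Under the same condition, classical solutions in the subcritical region converge exponentially fast, while for $2KmR>1$ every classical solution breaks down in finite time.
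\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large populations of weakly coupled oscillators often settle on a common rhythm. The standard mathematical descriptions of this effect go back to Winfree \cite{Win} and Kuramoto \cite{Kura}. Adding inertia, as in Ermentrout's work on fireflies \cite{Erm}, leads to
\begin{equation}\label{particle}
m\ddot\theta_i+\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i),\quad i=1,\dots,N.
\end{equation}
From the kinetic description of \eqref{particle} and a mono-kinetic closure, Choi and Lee \cite{CL} obtained the hydrodynamic model
\begin{equation}\label{hydro}
\begin{aligned}
&\pa_t\rho+\pa_\theta(\rho u)=0,\qquad (\theta,\Omega)\in\T\times\R,\quad t>0,\\
&\pa_t(\rho u)+\pa_\theta(\rho u^2)=\frac\rho m\Big(-u+\Omega+K\int_{\T\times\R}\sin(\theta_*-\theta)\rho(\theta_*,\Omega_*,t)g(\Omega_*)\,d\theta_*d\Omega_*\Big).
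\end{aligned}
\end{equation}
Here $\T=\R/2\pi\Z$, the probability measure $g\,d\Omega$ may have atoms, and $\int_\T\rho_0(\theta,\Omega)\,d\theta=1$ for each $\Omega$. For identical oscillators they proved that the kinetic energy decays and the order parameter converges \cite[Theorem 4.1]{CL}. They obtained exponential synchronization for small initial diameters, assuming a uniform $H^3$ bound on the solution \cite[Theorem 4.2]{CL}. They also found regions of global regularity and of blow-up \cite[Theorem 5.2]{CL}. Synchronization for nonidentical frequencies was left open, and it is the subject of this paper.

As in \cite{CL}, we work along characteristics. Let $(X,\PP)$ be a probability space of labels. Let $\eta_0,v_0,\Omega:X\to\R$ be measurable, with $v_0$ and $\Omega$ bounded. For $m\ge0$ and $K>0$ we consider
\begin{equation}\label{lag}
\pa_t\eta=v,\qquad m\pa_tv+v=\Omega+K\int_X\sin(\eta(y,t)-\eta(x,t))\,d\PP(y),\qquad(\eta,v)|_{t=0}=(\eta_0,v_0),
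\end{equation}
where $v_0$ is not prescribed if $m=0$. The Lagrangian form of \eqref{hydro} is the case
\begin{equation}\label{mono}
X=\T\times\operatorname{supp}g,\qquad d\PP=\rho_0g\,d\theta d\Omega,\qquad\eta_0=\theta,\qquad v_0=u_0.
\end{equation}
A finite set $X$ gives \eqref{particle}, and a probability measure on phase space gives the kinetic equation. In all cases $\eta-\eta_0$ solves a globally Lipschitz differential equation in the space of bounded measurable functions. Thus \eqref{lag} has a unique global solution, and $v$ is bounded uniformly in $(x,t)$.

We write $\av f=\int_Xf\,d\PP$ and set
\[
\Omega_c:=\av\Omega,\qquad W:=\sup_X|\Omega-\Omega_c|,\qquad z=re^{\mathrm i\varphi}:=\av{e^{\mathrm i\eta}},\qquad\G(t):=r(t)^2-\frac mK\Var(v(t)).
\]
A solution is \emph{phase-locked} if $\eta(x,t)-\Omega_ct$ converges as $t\to\infty$ for almost every $x$. This forces $|\Omega-\Omega_c|\le K$ almost everywhere, so nothing is lost by taking $\Omega$ bounded. We call $\G$ the \emph{energy gap}. Up to a constant factor, it is the amount by which the energy lies below that of a state with $r=0$ and constant velocity. The condition $\G(0)>0$ is the one used for identical oscillators in \cite[Proposition 4.1]{CL}, and it originates in \cite{CHM}. If $r_0:=r(0)>0$, it holds for all large $K$.

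We recall what is known for nonidentical oscillators. For \eqref{particle} with $m=0$, Ha and Ryoo \cite{HR} proved phase-locking when $K>1.6\,r_0^{-2}\max|\Omega_i-\Omega_j|$. For the kinetic equation with $m=0$, Morales and Poyato \cite{MP} proved exponential convergence when $W\le cKr_0^3$. With inertia, the early results such as \cite{CHY} restrict the initial phases to an arc. The closest work to ours is that of Cho, Dong, Ha and Ryoo \cite{CDHR}; see also \cite{CDHR2}. They prove phase-locking for \eqref{particle} when $W/K$, $Km$ and the initial velocity diameter divided by $K$ are all small compared with $r_0^2$. Since $Km$ must be small, this gives only a bounded window of coupling strengths. They ask whether every sufficiently large $K$ works \cite[Question 1.1]{CDHR}.

In this paper we find the threshold for all values of the inertia. For $\mu\ge0$ and $0<R\le1$ define
\begin{equation}\label{wstar}
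w_*(\mu,R):=\min\big\{R^{3/2},\ R^{4/3}\mu^{-1/6},\ R^{1/2}\mu^{-1/2}\big\}.
\end{equation}
The three terms are active for $\mu\le R^{-1}$, for $R^{-1}\le\mu\le R^{-5/2}$, and for $\mu\ge R^{-5/2}$, respectively. In Section \ref{sec_sync} we prove that there is a universal $\e>0$ such that
\begin{equation}\label{main_cond}
\G(0)\ge R^2\quad\mbox{and}\quad W\le\e K\,w_*(Km,R)
\end{equation}
imply phase-locking (Theorem \ref{thm_main}). In Section \ref{sec_opt} we prove that this is false, for every $m\ge0$, $K>0$ and $R\in(0,1)$, once $\e$ is replaced by a large universal constant (Theorem \ref{thm_opt}). In particular, for fixed $m$ and fixed data with $r_0>0$, all large $K$ lead to phase-locking, uniformly in $N$. For $m=0$ the exponent $2$ of \cite{HR} is lowered to the optimal value $3/2$. We do not track $\e$, so the explicit conditions in \cite{HR,CDHR} may be numerically better when $r_0$ is of order one.

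In Section \ref{sec_cri} we return to classical solutions of \eqref{hydro} under \eqref{main_cond}. In the subcritical region of \cite{CL} they converge exponentially fast, with no a priori bound and no restriction on the support. If $2KmR>1$, they break down in finite time whatever $\pa_\theta u_0$ is (Theorem \ref{thm_cri}).

The main difficulty is that the natural frequencies do work on the system, so that $\G$ is not monotone. We write this work as the derivative of a small periodic functional of the phase differences, plus a remainder carried by pairs that are neither aligned nor antipodal. We control the remainder by a virial inequality, localized with a cutoff that is measured along the trajectory. This shows that the gap cannot lose half of its size. Convergence then follows from a Lyapunov function for a single oscillator, without the \L ojasiewicz inequality.

Several ingredients have precedents. Adding the product of force and velocity to the energy is standard for damped gradient systems \cite{HJ}. Replacing a non-periodic potential by a periodic one is a classical device for pendulum-like equations \cite{LPS}. The scale $\sqrt{K/m}$ in the last term of \eqref{wstar} is the familiar threshold for running pendulum motions \cite{TLO}. The exponent $3/2$ appears in sufficient conditions for the Winfree model \cite{Ryoo,MRT}. The expansion of the flow near the antipode of $\varphi$ was used for $m=0$ in \cite{HKMP,MP}.

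We end with some notation. We write $\|f\|=\av{f^2}^{1/2}$ and $\hat f(x,y)=f(x)-f(y)$, and $\iint$ denotes integration with respect to $\PP\otimes\PP$. A dot is a time derivative. Unless stated otherwise, $c$ and $C$ are positive universal constants, independent of $\e$.

\section{Preliminaries}

Averaging \eqref{lag} gives $m\frac{d}{dt}\av v+\av v=\Omega_c$. Hence $\eta_c(t):=\int_0^t\av v\,ds$ differs from $\Omega_ct$ by a function that converges exponentially fast. In all proofs we replace $\eta$ by $\eta-\eta_c$ and use $Kt$ as the time variable. With
\[
\mu:=Km,\qquad\omega:=(\Omega-\Omega_c)/K,\qquad w:=W/K,\qquad\psi:=\eta-\varphi,
\]
the system becomes
\begin{equation}\label{norm}
\dot\eta=v,\qquad\mu\dot v+v=F:=\omega-r\sin\psi,\qquad\av v=\av\omega=0,\qquad|\omega|\le w,
\end{equation}
and $\G=r^2-\mu\|v\|^2$. On intervals where $r>0$ we choose $\varphi$ continuously. Since $\dot z=\mathrm i\av{ve^{\mathrm i\eta}}$, we have
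\begin{equation}\label{rdot}
\dot r=-\av{v\sin\psi},\qquad\dot r^2+r^2\dot\varphi^2=|\dot z|^2\le\|v\|^2.
\end{equation}
The functions $v,F,\dot v,\dot F$ are bounded uniformly in $(x,t)$. When $\mu=0$ this holds because $v=F$.

\subsection{A priori estimates}
When $r>0$ we set
\[
\beta:=\frac{\|F\|}r,\qquad Q:=\frac{\mu\av{Fv}}r,\qquad\mbox{so that}\quad|Q|\le\mu\beta\|v\|.
\]

\begin{lemma}\label{lem_energy}
Every solution of \eqref{norm} satisfies
\begin{equation}\label{energy}
\dot\G=2\|v\|^2-2\av{\omega v}.
\end{equation}
Moreover, whenever $\G>0$ and $w^2\le r^3$,
\begin{equation}\label{virial0}
\dot Q\ge\frac12r\beta^2-\Big(3\mu+\frac1r\Big)\|v\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\av{Fv}=\av{\omega v}+\frac12\frac d{dt}r^2$. Multiplying \eqref{norm} by $v$ and averaging gives \eqref{energy}. Next, $F=\omega-\operatorname{Im}(\bar ze^{\mathrm i\eta})$ yields $\av{\dot Fv}=|\dot z|^2-r\av{v^2\cos\psi}$. Therefore
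\[
\dot Q=r\beta^2-\frac{\av{Fv}}r-\mu\av{v^2\cos\psi}+\frac\mu r\big(|\dot z|^2-\dot r^2\big)-\frac{\mu\dot r\av{\omega v}}{r^2}.
\]
The second term is at most $\beta\|v\|\le\frac14r\beta^2+\|v\|^2/r$ in absolute value. The third is at least $-\mu\|v\|^2$, and the fourth is nonnegative. For the last term we use $|\dot r|\le(\beta+w/r)\|v\|$ and $\sqrt\mu\|v\|\le r$:
\[
\frac{\mu|\dot r\av{\omega v}|}{r^2}\le\frac{\sqrt\mu\|v\|w\beta}r+\frac{w^2}{r^3}\mu\|v\|^2\le\frac14r\beta^2+2\frac{w^2}{r^3}\mu\|v\|^2.
\]
Adding these bounds proves \eqref{virial0}.
\end{proof}

\subsection{An auxiliary functional}
Fix a smooth, odd, $\pi$-periodic function $\chi$ with $\chi(s)=s$ for $|s|\le\pi/6$. Then
\begin{equation}\label{chi}
|\chi(s)|\le C|\sin s|,\qquad|1-\chi'(s)|\le C\,\mathbf 1_{\{|\sin s|>1/2\}}.
\end{equation}
We define
\[
\Phi:=\iint\omega(x)\chi(\hat\eta),\qquad b:=\Big(\iint\sin^2\hat\eta\Big)^{1/2},\qquad q:=\Big(\iint\mathbf 1_{\{|\sin\hat\eta|>1/2\}}\Big)^{1/2}.
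\]

\begin{lemma}\label{lem_phi}
There is a universal $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] $|\Phi|\le C_0wb$ and $|\av{\omega v}-\dot\Phi|\le C_0wq\|v\|$.
\item[(ii)] $q\le2b$, and $|b(t)-b(s)|\le2\int_s^t\|v\|$ for $s\le t$.
\item[(iii)] If $r>0$ and $8w\le r$, then $b\le2\beta+2w/r$ and $q\le8\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\av v=0$, we have $\iint\hat v^2=2\|v\|^2$ and
\[
\av{\omega v}-\dot\Phi=\iint\omega(x)\big(1-\chi'(\hat\eta)\big)\hat v.
\]
So (i) follows from \eqref{chi} and the Cauchy--Schwarz inequality. Part (ii) follows from the Chebyshev and Minkowski inequalities. For (iii), note that
\[
|\sin\hat\eta|\le|\sin\psi(x)|+|\sin\psi(y)|\le\frac{|F(x)|+|F(y)|}r+\frac{2w}r.
\]
The first term on the right has $L^2$ norm at most $2\beta$, and it exceeds $1/4$ wherever $|\sin\hat\eta|>1/2$.
\end{proof}

\section{Synchronization estimates for nonidentical oscillators}\label{sec_sync}

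The main theorem reads as follows, in the original variables.

\begin{theorem}\label{thm_main}
There is a universal constant $\e>0$ with the following property. Let $m\ge0$, $K>0$ and $0<R\le1$, and let $(\eta,v)$ solve \eqref{lag} with data satisfying \eqref{main_cond}. Then:
\begin{itemize}
\item[(i)] $r(t)^2\ge\G(t)>R^2/2$ for all $t\ge0$.
\item[(ii)] The limits $r_\infty:=\lim r(t)$ and $\varphi_\infty:=\lim(\varphi(t)-\Omega_ct)$ exist, and $\eta-\eta_0-\Omega_ct$ is bounded uniformly in $(x,t)$.
\item[(iii)] For every $x\in X$ we have $v(x,t)\to\Omega_c$ and $\eta(x,t)-\Omega_ct\to\eta_\infty(x)$, where
\[
Kr_\infty\sin(\eta_\infty(x)-\varphi_\infty)=\Omega(x)-\Omega_c.
\]
\end{itemize}
\end{theorem}

We assume \eqref{main_cond} until the end of the proof. With $\Lambda:=\mu+1/R$, it gives
\begin{equation}\label{small}
w^2\le\e^2R^3,\qquad\sqrt\mu\,w^3\le\e^3R^4,\qquad\Lambda w^2\le2\e^2R.
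\end{equation}
Hence, for small $\e$, at every time when $\G\ge R^2/2$ we have
\begin{equation}\label{good}
r\ge R/2,\qquad8w\le r,\qquad\sqrt\mu\|v\|\le r,\qquad\dot Q\ge\tfrac12r\beta^2-3\Lambda\|v\|^2.
\end{equation}

\subsection{Energy gap estimate}
The boundary values of $Q$ may be much larger than $R^2$. The following lemma removes them.

\begin{lemma}\label{lem_cut}
Let $I=[t_0,t_1]$ be an interval on which $\G\ge R^2/2$. Let $a\ge0$ be bounded and measurable on $I$, with $L:=\int_Ia>0$ and $\mu a^2\le L^2r$ on $I$. Then there is $\zeta:I\to[0,1]$ such that
\[
\int_I\zeta a=\frac L2\quad\mbox{and}\quad\int_I\zeta r\beta^2\le C\Lambda\int_I\|v\|^2.
\]
\end{lemma}

\begin{proof}
Take $\zeta(t)=\sin^2\big(\frac\pi L\int_{t_0}^ta\big)$. This Lipschitz function vanishes at both endpoints, and it satisfies $\int_I\zeta a=L/2$ and $|\dot\zeta|\le2\pi\sqrt\zeta\,a/L$. Thus
\[
\int_I\zeta\dot Q=-\int_I\dot\zeta Q\le\frac{2\pi}L\int_I\sqrt\zeta\,a\mu\beta\|v\|\le\frac14\int_I\zeta r\beta^2+4\pi^2\mu\int_I\frac{\mu a^2}{L^2r}\|v\|^2.
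\]
We combine this with the last inequality in \eqref{good}.
\end{proof}

\begin{proposition}\label{prop_gap}
If $\e$ is small enough, then $\G(t)>R^2/2$ for all $t\ge0$.
\end{proposition}

\begin{proof}
If $w=0$, then $\G$ is nondecreasing. So let $w>0$ and set $\ell:=R^2/(4w)$. By \eqref{small},
\begin{equation}\label{ell}
\frac wR\le4\e^2\ell,\qquad\sqrt\mu\,w\le16\e^3\ell^2.
\end{equation}
Suppose that $\G$ reaches $R^2/2$, for the first time at $t_2$. Let $t_0<t_2$ be the last earlier time at which $\G=R^2$. On $[t_0,t_2]$ we have $R^2/2\le\G\le R^2$ and
\[
\int_{t_0}^t\av{\omega v}=\int_{t_0}^t\|v\|^2+\frac12\big(R^2-\G(t)\big).
\]
At $t=t_2$ this is at least $R^2/4=w\ell$. Hence there is an interval $I=[t_0,t_1]\subset[t_0,t_2]$ such that
\begin{equation}\label{window}
\int_I\av{\omega v}=w\ell,\qquad\D:=\int_I\|v\|^2\le w\ell.
\end{equation}
We set $\delta:=1/(16C_0)$ and show that \eqref{window} is impossible.

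\medskip
\noindent$\bullet$ (Case A: $b\le4\delta\ell$ on $I$). Let $a=q\|v\|$ and $L=\int_Ia$. Lemma \ref{lem_phi} (i) gives $w\ell\le8C_0\delta w\ell+C_0wL$, so $L\ge\ell/(2C_0)$. Also
\[
\mu a^2\le4b^2r^2\le64\delta^2\ell^2r\le L^2r.
\]
Thus Lemma \ref{lem_cut} applies. Using $q\le8\beta$, $r\ge R/2$ and \eqref{small}, we obtain
\[
\frac\ell{4C_0}\le\int_I\zeta q\|v\|\le8\Big(\int_I\zeta\beta^2\Big)^{1/2}\D^{1/2}\le C\Big(\frac\Lambda R\Big)^{1/2}w\ell\le C\e\ell.
\]
This is false for small $\e$.

\medskip
\noindent$\bullet$ (Case B: $b(t_*)>4\delta\ell$ for some $t_*\in I$). By \eqref{window}, $\int_I\|v\|\ge\ell$. So there is a closed subinterval $I'\ni t_*$ with $\int_{I'}\|v\|=\delta\ell$. On $I'$, Lemma \ref{lem_phi} and \eqref{ell} give
\[
b\ge2\delta\ell,\qquad\beta\ge\delta\ell-2w/R\ge\delta\ell/2.
\]
Let $a=\|v\|\mathbf 1_{\{\|v\|\le2w/\delta\}}$ and $L=\int_{I'}a$. The times at which $\|v\|>2w/\delta$ contribute at most $\delta\D/(2w)\le\delta\ell/2$ to $\int_{I'}\|v\|$. Hence $L\ge\delta\ell/2$. Since $\sqrt\mu\,a\le r$, \eqref{ell} yields
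\[
\mu a^2\le r\sqrt\mu\,\frac{2w}\delta\le L^2r
\]
for small $\e$. Lemma \ref{lem_cut} on $I'$ and the lower bound on $\beta$ now give
\[
\int_{I'}\zeta r\le\frac{C\Lambda\D}{\ell^2}\le\frac{C\Lambda w}\ell.
\]
On the other hand, $\Lambda a=\mu a+a/R\le C(\sqrt\mu+w/R^2)r$. Therefore
\[
\frac{\delta\ell}4\le\int_{I'}\zeta a\le\frac C\ell\Big(\sqrt\mu\,w+\frac{w^2}{R^2}\Big)\le C\e^3\ell,
\]
which is again false for small $\e$.
\end{proof}

\begin{lemma}\label{lem_diss}
We have $\|v\|\to0$, $\dot r\to0$ and $\dot\varphi\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Now \eqref{good} holds for all times. In particular $\beta\le2$ and $|Q|\le2\sqrt\mu$. Let $\D(t)=\int_0^t\|v\|^2$. Then
\[
\int_0^t\beta^2\le\frac2R\int_0^tr\beta^2\le\frac CR\big(\Lambda\D(t)+\sqrt\mu\big).
\]
By \eqref{energy}, Lemma \ref{lem_phi} and \eqref{small},
\[
\D(t)\le C+Cw\int_0^t\beta\|v\|\le C+\frac14\D(t)+Cw^2\int_0^t\beta^2\le C+\frac{Cw^2\sqrt\mu}R+\Big(\frac14+C\e^2\Big)\D(t).
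\]
So $\|v\|^2$ is integrable on $(0,\infty)$. It is also Lipschitz, and thus tends to zero. The rest follows from \eqref{rdot}.
\end{proof}

\subsection{Phase and velocity estimates}
Each oscillator is now a pendulum in a slowly varying field. We set $\Delta:=v^2+F^2$ and show that it makes only boundedly many excursions away from the equilibria.

\begin{lemma}\label{lem_pend}
There is $\gamma_0\in(0,R/8)$ such that, for each $\gamma\in(0,\gamma_0]$, there are $T>0$ and an integer $n$, both independent of $x$, with the following properties.
\begin{itemize}
\item[(i)] The set $\{t\ge T:\Delta(x,t)\ge\gamma^2\}$ is covered by $n$ intervals of length one.
\item[(ii)] If $\Delta(x,t')<\gamma^2$ and $\cos\psi(x,t')>0$ for some $t'\ge T$, then $\dist(\psi(x,t),2\pi\Z)<\pi/12$ for all $t\ge t'$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants $c_1,C_1$ below may depend on the solution, but not on $x$, $t$ or $\gamma$.

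\medskip
\noindent$\bullet$ (Step 1: A Lyapunov function). Let
\[
\kappa:=\frac1{4(1+\mu r)},\qquad H:=\frac\mu2v^2-r\cos\psi-\omega\chi(\psi)-\kappa\mu Fv.
\]
Since $\dot\psi=v-\dot\varphi$, Lemma \ref{lem_diss} gives
\[
\dot H=-v^2+\omega(1-\chi'(\psi))v-\kappa F^2+\kappa Fv+\kappa\mu rv^2\cos\psi+o(1),
\]
where $o(1)\to0$ as $t\to\infty$, uniformly in $x$. By \eqref{chi} and $8w\le r$ we have $|1-\chi'(\psi)|\le C|F|/r$. By \eqref{small}, $w^2/r^2\le C\e^2\kappa$. So the second term is at most $\frac14v^2+\frac\kappa4F^2$. Also $\kappa Fv\le\frac18v^2+\frac\kappa2F^2$ and $\kappa\mu r\le\frac14$. Thus
\[
\dot H\le-\frac38v^2-\frac\kappa4F^2+o(1).
\]
Where $v=F=0$, we have $H=-h\sgn(\cos\psi)$, with
\[
h:=\sqrt{r^2-\omega^2}+\omega\arcsin(\omega/r)\ge r.
\]
The function $\NN:=H/h$ is uniformly bounded, and $\dot h=o(1)$. If $|F|\le r/4$, then $|\sin\psi|\le3/8$, and $\psi$ lies within $C|F|/r$ of a zero of $F$ with the same sign of $\cos\psi$. Consequently
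\begin{equation}\label{N}
\dot\NN\le-c_1\Delta+o(1),\qquad|\NN+\sgn(\cos\psi)|\le C_1\sqrt\Delta,
\end{equation}
where $\sgn0:=1$. For $|F|>r/4$ the second inequality holds because $\NN$ is bounded.

\medskip
\noindent$\bullet$ (Step 2: Proof of (i)). The function $\Delta$ is Lipschitz in $t$, uniformly in $x$. So there is $\alpha\in(0,\gamma]$ such that $\Delta(x,t_*)\ge\gamma^2$ implies $c_1\int_{t_*}^{t_*+1}\Delta\ge4\alpha$. Choose $T$ so that, for $t\ge T$, the term $o(1)$ in \eqref{N} is at most $\min\{\alpha,c_1\alpha^2/(2C_1^2)\}$.

For $t\ge T$ we then have $\dot\NN<0$ whenever $\NN$ lies outside the two disjoint bands $(\pm1-\alpha,\pm1+\alpha)$. No level outside these bands can be crossed upwards. Hence
\begin{equation}\label{almost}
\NN(x,t)\le\NN(x,t')+2\alpha\quad\mbox{for }t\ge t'\ge T.
\end{equation}
If $\Delta(x,t_*)\ge\gamma^2$ with $t_*\ge T$, then $\NN(x,t_*+1)\le\NN(x,t_*)-3\alpha$. By \eqref{almost}, $\NN(x,t)\le\NN(x,t_*)-\alpha$ for all $t\ge t_*+1$. Since $\NN$ is uniformly bounded, the number of such times $t_*$ with mutual distances at least one is bounded independently of $x$. This proves (i).

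\medskip
\noindent$\bullet$ (Step 3: Proof of (ii)). Choose $\gamma_0$ with $(C_1+2)\gamma_0\le0.01$. By \eqref{N} and \eqref{almost}, $\NN(x,t)\le-0.99$ for $t\ge t'$, so $H\le-0.99\,r$. We have $\kappa^2\mu\le1/(64r)$ and $|F|\le9r/8$, and therefore
\[
\frac\mu2v^2-\kappa\mu Fv\ge-\frac{\kappa^2\mu}2F^2\ge-0.01\,r.
\]
Also $|\omega\chi(\psi)|\le0.01\,r$ for small $\e$. It follows that $\cos\psi\ge0.97>\cos(\pi/12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) is Proposition \ref{prop_gap}. Apply Lemma \ref{lem_pend} with $\gamma=\gamma_0$. On $[T,\infty)$, outside $n$ unit intervals, we have $|\sin\psi|\le3/8$. This leaves at most $n+1$ intervals, on each of which $\psi$ varies by less than $\pi/3$. Since $\dot\psi$ is bounded,
\begin{equation}\label{bdd}
\sup_{x,t}|\psi(x,t)-\psi(x,0)|<\infty.
\end{equation}
Letting $\gamma$ vary shows that $v(x,t)\to0$ and $F(x,t)\to0$ for every $x$. In particular $\sgn\cos\psi(x,t)$ is eventually a constant $\sigma(x)=\pm1$, and
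\[
\cos\psi-\sigma\sqrt{1-\omega^2/r^2}\to0.
\]
Since $r=\av{\cos\psi}$, dominated convergence gives
\begin{equation}\label{Gamma}
r(t)-\Gamma(r(t))\to0,\qquad\Gamma(\varrho):=\big\langle\sigma\sqrt{1-\omega^2/\varrho^2}\big\rangle.
\end{equation}
On $[R/2,1]$ we have $|\Gamma'|\le2w^2/\varrho^3\le16\e^2<1$. So $\Gamma$ has at most one fixed point there, and $r(t)$ converges.

Then $\sin\psi(x,t)\to\omega(x)/r_\infty$. By continuity in $t$, $\psi(x,t)$ converges for every $x$. Finally, $\av v=0$ gives
\[
\varphi(t)-\varphi(0)=-\av{\psi(t)-\psi(0)}.
\]
By \eqref{bdd} and dominated convergence, $\varphi(t)$ converges. Hence $\eta=\psi+\varphi$ converges, and $\eta-\eta_0$ is uniformly bounded.
\end{proof}

\begin{corollary}\label{cor}
Let $(\eta,v)$ solve \eqref{lag}.
\begin{itemize}
\item[(i)] If $r_0>0$ and
\[
K\ge C\max\Big\{\frac{m\Var(v_0)}{r_0^2},\ \frac W{r_0^{3/2}},\ \frac{m^{1/5}W^{6/5}}{r_0^{8/5}},\ \frac{mW^2}{r_0}\Big\},
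\]
where $C$ is a sufficiently large universal constant, then the solution is phase-locked.
\item[(ii)] If $W=0$, then for arbitrary data either $r(t)\to0$, or the law of $\eta-\Omega_ct$ on $\T$ converges to $\frac{1+r_\infty}2\delta_{\varphi_\infty}+\frac{1-r_\infty}2\delta_{\varphi_\infty+\pi}$ with $r_\infty>0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{thm_main} with $R^2=r_0^2/2$. For (ii), if $\G(t)>0$ at some time, we apply the theorem from that time on. Otherwise \eqref{energy} shows that $\|v\|^2$ is integrable. Then $\|v\|\to0$, and $r^2\le\mu\|v\|^2\to0$.
\end{proof}

\begin{remark}
Part (i) answers \cite[Question 1.1]{CDHR} positively if the critical coupling may depend on $m$. This dependence cannot be removed, for a classical reason. For $N=2$ the phase difference solves $m\ddot\vartheta+\dot\vartheta=\nu-K\sin\vartheta$. Suppose that $s:=\min\{\nu,\dot\vartheta(0)\}>0$ and $ms^2>4K$. The energy $\frac m2\dot\vartheta^2+K(1-\cos\vartheta)$ increases when $0<\dot\vartheta<\nu$, so it stays at least $ms^2/2$. Hence $\dot\vartheta$ stays bounded away from zero.
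\end{remark}

\begin{remark}
For small inertia, \cite{CDHR} also allows a large initial kinetic energy. This case follows from Theorem \ref{thm_main} after an initial layer. Suppose that $0<\mu\le c$, $\mu\|v(0)\|\le cr_0$ and $w\le cr_0^{3/2}$, with $r_0>0$ and $c$ small. As long as $r\le2r_0$, we have $\|v(t)\|\le e^{-t/\mu}\|v(0)\|+3r_0$. Hence $|r-r_0|\le r_0/4$ up to the time $t_*=\mu\log(1/\mu)$, and $\|v(t_*)\|\le4r_0$. Thus $\G(t_*)\ge r_0^2/4$, and the theorem applies with $R=r_0/2$.
\end{remark}

\section{Critical threshold phenomena}\label{sec_cri}

In this section $m>0$ and the data are given by \eqref{mono}. We assume that $g$ has bounded support, that $\rho_0\ge0$ is $\mathcal C^1$ and $u_0$ is $\mathcal C^2$ in $\theta$, and that $\rho_0$, $u_0$, $\pa_\theta u_0$ are bounded. In the variables \eqref{norm}, the Jacobian $J:=\pa_\theta\eta$ solves
\begin{equation}\label{jac}
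\mu\ddot J+\dot J+r\cos\psi\,J=0,\qquad J(0)=1,\qquad\dot J(0)=\pa_\theta u_0/K.
\end{equation}
As long as $J>0$, the map $\theta\mapsto\eta$ is a diffeomorphism of $\T$. Then $\rho\circ\eta=\rho_0/J$ and $u\circ\eta=v$ define a classical solution of \eqref{hydro}. Conversely, every classical solution is given by these formulas where $\rho_0>0$.

The subcritical region of \cite[Theorem 5.2]{CL} is
\begin{equation}\label{sub}
4Km\le1\quad\mbox{and}\quad\pa_\theta u_0\ge\frac{-1-\sqrt{1-4Km}}{2m}.
\end{equation}
The lower bound on $\dot J/J$ in the next proof is that of \cite[Proposition 5.1]{CL}.

\begin{lemma}\label{lem_jac}
Assume \eqref{sub}. Then $J>0$ for all times and $\av J\le2\pi\sup\rho_0$. Moreover, $Z:=J+\mu\dot J$ satisfies
\[
c_2\le\frac ZJ\le C_2,\qquad\frac d{dt}\log Z=-\frac JZ\,r\cos\psi,
\]
with constants $c_2,C_2>0$ independent of $(x,t)$.
\end{lemma}

\begin{proof}
The quotient $d=\dot J/J$ solves $\mu(\dot d+d^2)+d=-r\cos\psi\in[-1,1]$. The constant $d_-=(-1-\sqrt{1-4\mu})/(2\mu)$ is a subsolution, and $\max\{1,\sup d(0)\}$ is a supersolution. So $d$ stays between them, and $J>0$. Now $Z/J=1+\mu d$ and $1+\mu d_->0$. Also $\dot Z=-r\cos\psi\,J$ by \eqref{jac}. Finally, $\int_\T J\,d\theta=2\pi$ for each $\Omega$.
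\end{proof}

\begin{theorem}\label{thm_cri}
Assume \eqref{main_cond}.
\begin{itemize}
\item[(i)] {\bf (Subcritical region)} If \eqref{sub} holds, then the classical solution of \eqref{hydro} is global, and $r_\infty$ is the unique solution in $[1/2,1]$ of
\[
r_\infty=\int_\R\sqrt{1-\frac{(\Omega-\Omega_c)^2}{K^2r_\infty^2}}\;g\,d\Omega.
\]
With $\theta_\infty(\Omega):=\varphi_\infty+\arcsin\frac{\Omega-\Omega_c}{Kr_\infty}$, there are $C,\lambda>0$, depending on the data and parameters, such that
\[
\int_{\T\times\R}\Big(\dist_\T\big(\theta,\theta_\infty(\Omega)+\Omega_ct\big)^2+|u-\Omega_c|^2\Big)\rho g\,d\theta d\Omega\le Ce^{-\lambda t}.
\]
\item[(ii)] {\bf (Supercritical region)} If $2KmR>1$, or if $W=0$ and $4KmR>1$, then the classical solution breaks down in finite time.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Global existence follows from Lemma \ref{lem_jac}. In this proof, constants may depend on the solution.

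\medskip
\noindent$\bullet$ (Step 1: Decay of the antipodal mass). Take $T,n$ from Lemma \ref{lem_pend} with $\gamma=\gamma_0$. For $t\ge T$, let $B_t$ be the set of labels for which no $t'\in[T,t]$ satisfies both $\Delta<\gamma_0^2$ and $\cos\psi>0$. If $x\in B_t$, then $r\cos\psi\le-R/4$ on $[T,t]$, outside $n$ unit intervals. Lemma \ref{lem_jac} gives $J(x,t)\ge ce^{\lambda t}$ on $B_t$ for some $\lambda>0$. Since $\av J$ is bounded,
\begin{equation}\label{Bt}
\PP(B_t)\le Ce^{-\lambda t}.
\end{equation}
By Lemma \ref{lem_pend} (ii), $\sigma=1$ almost everywhere in \eqref{Gamma}. This gives the equation for $r_\infty$ and the formula for $\theta_\infty$. It also gives $r_\infty\ge\sqrt{63/64}$, and uniqueness holds because $|\Gamma'|<1$.

\medskip
\noindent$\bullet$ (Step 2: Convexity up to a small error). Let $\xi=\eta-\eta_\infty$. It is uniformly bounded, and $\av\xi=0$. Take $t$ so large that $|\varphi(t)-\varphi_\infty|\le\pi/12$. For $x\notin B_t$, both $\eta(x,t)$ and $\eta_\infty(x)$ lie within $\pi/6$ of the same point of $\varphi_\infty+2\pi\Z$. Define
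\[
f(s):=-\frac12\iint\cos(\hat\eta_\infty+s\hat\xi)-s\av{\omega\xi},\qquad0\le s\le1.
\]
Then $f'(0)=0$ and $f'(1)=-\av{F\xi}$. The cosine is at least $1/2$ when $x,y\notin B_t$, so
\[
\tfrac12\|\xi\|^2-C\PP(B_t)\le f''(s)\le\|\xi\|^2.
\]
With $U:=f(1)-f(0)=\frac12(r_\infty^2-r^2)-\av{\omega\xi}$, we deduce
\[
\av{F\xi}\le-\tfrac12\|\xi\|^2+C\PP(B_t),\qquad-C\PP(B_t)\le U\le\tfrac12\|\xi\|^2.
\]

\noindent$\bullet$ (Step 3: Exponential decay). Set $\ml:=\frac\mu2\|v\|^2+U+\mu\av{\xi v}+\frac12\|\xi\|^2$. Since $\mu\le1/4$,
\[
\frac\mu4\|v\|^2+\frac14\|\xi\|^2-C\PP(B_t)\le\ml\le\frac14\|v\|^2+\frac98\|\xi\|^2.
\]
By \eqref{energy} and \eqref{Bt},
\[
\dot\ml=-(1-\mu)\|v\|^2+\av{F\xi}\le-\tfrac13\ml+Ce^{-\lambda t}.
\]
Hence $\|\xi\|$ and $\|v\|$ decay exponentially. Returning to the original variables proves (i).

\medskip
(ii) Since $\av{\cos\psi}\to r_\infty>0$, there is a label with $\rho_0>0$ and $\sigma=1$. Along it, $r\cos\psi\to k:=\sqrt{r_\infty^2-\omega^2}$. We have $k\ge R/2$ in general. If $W=0$, then $k\ge R$, because $\G$ is nondecreasing. In both cases $4\mu k>1$. The function $Y=e^{t/(2\mu)}J$ solves
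\[
\ddot Y+\Big(\frac{r\cos\psi}\mu-\frac1{4\mu^2}\Big)Y=0,
\]
and the coefficient has a positive limit. By Sturm's comparison theorem, $J$ vanishes at a finite time. There $\rho_0/J$ becomes infinite.
\end{proof}

\begin{remark}
The supercritical condition in \cite{CL} is $\pa_\theta u_0<-(1+\sqrt{1+4Km})/(2m)$ at some point. For fixed data it fails when $K$ is large. In contrast, (ii) applies to any fixed data with $r_0>0$ once $K$ is large. For $W=0$ and $u_0=0$, the solution is global if $4Km\le1$ and breaks down if $4Km>1/r_0$. Since $r_0$ can be arbitrarily close to $1$, the bound $4Km\le1$ in \eqref{sub} is best possible.
\end{remark}

\begin{remark}\label{rmk_m0}
For $m=0$ we have $\dot J=-r\cos\psi\,J$, so Lemma \ref{lem_jac} holds with $Z=J$ and no hypothesis on $u_0$. The proof of (i) is unchanged, the decay of $v$ now coming from $\|v\|=\|F\|\le2\|\xi\|$. Thus the exponential convergence of \cite{MP} holds under $W\le\e Kr_0^{3/2}$, although we do not obtain their explicit bound on the transient time.
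\end{remark}

\section{Optimality of the threshold}\label{sec_opt}

\begin{theorem}\label{thm_opt}
There is a universal constant $C_*$ with the following property. For all $m\ge0$, $K>0$ and $0<R<1$, there are data for \eqref{lag} with
\[
\G(0)\ge R^2\quad\mbox{and}\quad W\le C_*K\,w_*(Km,R)
\]
whose solution is not phase-locked. If $0<4Km\le1$, it can be taken to be a global classical solution of \eqref{hydro}, with $u_0=0$ and $\rho_0$ positive and smooth in $\theta$.
\end{theorem}

If a solution of \eqref{norm} is phase-locked, then $z$ converges. Hence $F$ converges almost everywhere, and $v$ has the same limit. This limit must vanish, so
\begin{equation}\label{nec}
v\to0,\qquad F\to0,\qquad|\omega|\le r_\infty\qquad\mbox{almost everywhere.}
\end{equation}

Our examples are built from four atoms. Let $0<p<1$ and $|a|\le1-p$. We place masses $(1-p+a)/2$ at $0$ and $(1-p-a)/2$ at $\pi$, at rest and with $\omega=0$. We place masses $p/2$ at $\pm\vartheta(t)$, with $\omega=\pm w$. This configuration solves \eqref{norm} provided that
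\begin{equation}\label{one}
\mu\ddot\vartheta+\dot\vartheta=w-z\sin\vartheta,\qquad z=a+p\cos\vartheta.
\end{equation}
Its energy gap is $\G=z^2-\mu p\dot\vartheta^2$. We always take $\vartheta(0)=0$. We also set
\[
w_1:=\min\{R^{3/2},R^{4/3}\mu^{-1/6}\},\qquad w_2:=\min\{R,\sqrt{R/\mu}\},\qquad\nu:=\min\{1,\mu^{-1/2}\},
\]
so that $w_*=\min\{w_1,w_2\}$ and $w_2\le\nu$.

\begin{lemma}\label{lem_run}
For $w=3w_2$, there is a solution of the form \eqref{one} with $\G(0)\ge R^2$ that is not phase-locked.
\end{lemma}

\begin{proof}
Fix $a\in(R,\min\{1,2R\})$, and take $p$ so small that $a+p\le\min\{1,2R\}$ and $a^2-9pR\ge R^2$. If $\mu R\le1$, we start at rest. Then $w=3R>|z|$, which contradicts \eqref{nec}.

If $\mu R>1$, then $\mu w^2=9R$, and we take $\dot\vartheta(0)=w$. Thus $\G(0)\ge R^2$. Let
\[
P(\vartheta)=a(1-\cos\vartheta)+\frac p2\sin^2\vartheta\in[0,4R],\qquad E=\frac\mu2\dot\vartheta^2+P(\vartheta).
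\]
Then $E(0)=9R/2$ and $\dot E=\dot\vartheta(w-\dot\vartheta)$. While $\dot\vartheta>0$, the inequality $E<9R/2$ would force $\dot\vartheta<w$ and hence $\dot E>0$. So $E\ge9R/2$, which gives $\mu\dot\vartheta^2\ge R$. Therefore $\dot\vartheta\ge w/3$ for all times.
\end{proof}

When $w_1$ is much smaller than $w_2$, the obstruction is different: the order parameter can pass through zero.

\begin{lemma}\label{lem_cross}
There is a universal $\e_1\in(0,1)$ such that the following holds if $w_1\le\e_1w_2$. For $w=100w_1$ and $p=1/2$, there is a solution of \eqref{one} with $z(0)>0$ and $\G(0)\ge4R^2$ that satisfies $z<0$ and $\G>1/4$ at some later time. If $\mu R\le1$, it starts at rest.
\end{lemma}

\begin{proof}
Set $A_0:=R^2/w_1$. Then $A_0^2=R$ if $\mu R\le1$, and $A_0^2=\sqrt\mu\,w_1>R$ otherwise. In both cases $A_0^2\le\e_1$. So $A:=4A_0\le1/2$ for small $\e_1$. We choose $a=-\frac12\cos A$, so that
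\[
z=\tfrac12(\cos\vartheta-\cos A),\qquad\G=z^2-\tfrac\mu2\dot\vartheta^2,\qquad\dot\G=\dot\vartheta(\dot\vartheta-w).
\]
For $\vartheta\in[0,A]$ we have $0\le z\le4A_0^2$. For $\vartheta\in[0,A/2]$ we have
\[
z\ge\sin(3A/4)\sin(A/4)>2A_0^2\ge2R.
\]

\noindent$\bullet$ (Step 1: $\vartheta$ increases to $\pi$). If $\mu R\le1$, we start at rest, so that $\G(0)>4R^2$. On $[0,\pi]$ we have $z\sin\vartheta\le16A_0^3=16w_1<w$. Thus the force in \eqref{one} is bounded below by a positive constant there, and $\vartheta$ increases to $\pi$ in finite time.

If $\mu R>1$, we choose $\dot\vartheta(0)>0$ so that $\G(0)=4R^2$. As long as $\dot\vartheta>0$ and $\vartheta\le A$, we have $d\G/d\vartheta=\dot\vartheta-w\ge-w$. Since $wA=400R^2\le400A_0^4$,
\[
\tfrac\mu2\dot\vartheta^2=z^2-\G\le416A_0^4=416\mu w_1^2.
\]
So $\dot\vartheta\le w/2$, and therefore $\G\le4R^2-w\vartheta/2$. This gives $\G\le4R^2<z^2$ on $[0,A/2]$, and $\G\le-96R^2$ on $[A/2,A]$. Hence $\dot\vartheta$ stays bounded away from zero until $\vartheta=A$. On $[A,\pi]$ the force is at least $w$, so again $\vartheta$ increases to $\pi$ in finite time.

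\medskip
\noindent$\bullet$ (Step 2: $\vartheta$ is trapped near $\pi$). On $[\pi/3,2\pi/3]$ the force is at least $1/8$. So $\frac d{d\vartheta}(\frac\mu2\dot\vartheta^2)\ge1/16$ there whenever $\dot\vartheta\le1/16$. It follows that $\dot\vartheta\ge c\nu$ on $[\pi/2,2\pi/3]$; for $\mu=0$ this is immediate. Hence this passage contributes at least $c\nu$ to $\int\dot\vartheta^2dt$.

Note that $w\le100\e_1\nu$. After $\vartheta$ has reached $\pi$, and as long as $\vartheta\le2\pi$,
\[
z^2\ge\G=\G(0)+\int_0^t\dot\vartheta^2-w\vartheta\ge c\nu-2\pi w\ge w
\]
for small $\e_1$. So $z$ never vanishes again, and $\vartheta$ remains in $(A,2\pi-A)$, where $z<0$.

The same identity shows that $\dot\vartheta^2$ is integrable. Since $\ddot\vartheta$ is bounded and Lipschitz, $\dot\vartheta$ and $\ddot\vartheta$ tend to zero. At any limit point we thus have $z\sin\vartheta=w$ and $z^2\ge w$, so $\sin^2\vartheta\le w$. If $\cos\vartheta\ge0$ there, then $|z|\le\frac12(1-\cos\vartheta)\le w/2<\sqrt w$, which is impossible. Hence $\cos\vartheta\le-\sqrt{1-w}$ and $z<-1/2$. This proves the lemma.
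\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
We decrease $\e_1$ so that $800\e_1\le\e$.

Suppose first that $w_1>\e_1w_2$. Then $w_*\ge\e_1w_2$, and Lemma \ref{lem_run} gives the example. If in addition $\mu\le1/4$, then $w_*=R^{3/2}>\e_1^3$. In that case we may instead take $\omega=\pm2$ with equal weights, $u_0=0$, and any smooth positive $\rho_0$ with $r_0\ge R$. This solution is classical by Lemma \ref{lem_jac}, and it violates \eqref{nec}.

From now on $w_1\le\e_1w_2$, and $w=100w_1=100w_*$.

\medskip
\noindent$\bullet$ (Step 1: A path of data). Let $(\eta_0,v_0,\omega)$ be the data of Lemma \ref{lem_cross}, with the atom at $\pi$ split equally between $\pi$ and $-\pi$. We enlarge the label space by independent variables $\xi_1,\xi_2$. Here $\xi_1$ is a standard Gaussian. The variable $\xi_2$ is uniform on $[-1,1]$ if $\mu>1/4$, and $\xi_2=0$ otherwise. For small $\tau>0$, consider
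\[
\eta_0^s=s\eta_0+\tau\xi_1,\qquad v_0^s=sv_0+\tau\xi_2,\qquad0\le s\le1.
\]
The law of $(\eta_0^s,v_0^s,\omega)$ is invariant under a simultaneous change of sign. So the order parameter $z^s(t)$ is real, and the means in \eqref{norm} vanish. If $0<\mu\le1/4$, then $v_0^s=0$. The data are then of the form \eqref{mono}, with a smooth positive density, and they satisfy \eqref{sub}.

For $\tau=0$ we have $z^s(0)\ge z^1(0)>0$, and hence $\G^s(0)\ge4R^2$. By Gr\"onwall's lemma, solutions depend continuously on the data in $L^2$, on bounded time intervals. So we can fix $\tau>0$ such that $\G^s(0)\ge R^2$ for all $s$, and such that the sets
\[
S_\pm:=\{s\in[0,1]:\ \pm z^s(t)>0\mbox{ and }\G^s(t)>1/16\mbox{ for some }t\ge0\}
\]
satisfy $0\in S_+$ and $1\in S_-$. Both sets are relatively open.

We have $w\le100\e_1\nu\le\e\nu/8\le\e w_*(\mu,1/4)$. By Proposition \ref{prop_gap}, $z^s$ cannot vanish once $\G^s$ has exceeded $1/16$. So $S_+$ and $S_-$ are disjoint. Since $[0,1]$ is connected, there is $s$ with $\G^s(t)\le1/16$ for all $t$. We fix this $s$.

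\medskip
\noindent$\bullet$ (Step 2: This solution is not phase-locked). Suppose that it is. By \eqref{nec}, $0<w\le r_\infty\le1/4$. We claim that the labels with $z_\infty\cos\eta_\infty<0$ form a null set. Half of the mass has $\omega=0$, and on that half $\cos(\eta_\infty-\varphi_\infty)=\pm1$. The claim therefore gives $r_\infty=\av{\cos(\eta_\infty-\varphi_\infty)}\ge1/2$, a contradiction.

If $\mu\le1/4$, then $J\to\infty$ on those labels by Lemma \ref{lem_jac} and Remark \ref{rmk_m0}. Since $\av J$ is bounded, Fatou's lemma proves the claim.

Let $\mu>1/4$, and fix one of the three values of $\omega$. We regard $z(t)$ as given. The equation $\mu\ddot\eta+\dot\eta=\omega-z(t)\sin\eta$ then generates diffeomorphisms of $\R^2$. So the conditional law of $(\eta,v)$ is absolutely continuous at every time. There are only countably many possible limits $\eta_\infty$. Given one with $z_\infty\cos\eta_\infty<0$, choose a compact interval $I$ centered at it, $c'>0$, and $T$ such that $z(t)\cos\theta\le-c'$ on $I\times[T,\infty)$. For integers $k\ge T$, let $\Sigma_k$ be the closed set of states at time $k$ whose phases remain in $I$ from then on. It suffices to show that each $\Sigma_k$ is Lebesgue null.

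The difference $Y$ of two trajectories starting in $\Sigma_k$ is bounded, and it solves $\mu\ddot Y+\dot Y=\alpha(t)Y$ with $\alpha\ge c'$. Suppose that $Y(k)=0$ and $\dot Y(k)>0$. Then $\dot Y$ stays positive, and $\mu\ddot Y+\dot Y\ge c'Y(k+1)>0$ for $t\ge k+1$. This makes $Y$ unbounded, which is impossible. Hence $\Sigma_k$ contains at most one velocity over each phase, and it is null by Fubini's theorem.
\end{proof}

\begin{remark}
For $4Km>1$, the examples are particle or kinetic data for \eqref{lag}. We do not claim optimality within smooth mono-kinetic data in that range.
\end{remark}

\section{Conclusion}

We determined, up to universal constants, the largest spread of natural frequencies for which all solutions of \eqref{lag} with a given energy gap become phase-locked. The answer is $Kw_*(Km,R)$ for every inertia, and it has three regimes. For the hydrodynamic model, this extends the synchronization theory of \cite{CL} to nonidentical frequencies. It also gives exponential convergence in the subcritical region, and a blow-up criterion that does not involve $\pa_\theta u_0$.

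Several questions remain. We have not identified the best constants, and we give no rate of convergence outside the subcritical region. Theorem \ref{thm_cri} does not decide global regularity for all data. Finally, Theorem \ref{thm_opt} shows that the dependence on $R$ is unavoidable if all data are to be covered. It does not exclude a threshold independent of $R$ for almost every initial configuration of \eqref{particle}. For $m=0$ such a threshold is conjectured in \cite{HR}, and we do not settle that conjecture.

\end{document}
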